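\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide,enumitem,hyperref}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=*,label=\rm(\arabic*)}

\title[Prime-detecting quasimodular forms]{On a Linnik-type theorem for prime-detecting quasimodular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quasimodular forms, Fourier coefficients at primes, zero density estimates}
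\subjclass[2020]{11F11, 11F30, 11M41}

\begin{document}
\begin{abstract}
A quasimodular form of level one whose Fourier coefficients vanish at every prime is known to be Eisenstein. We show that for forms of mixed weight at most $k$ it suffices to test the primes up to $k^L$, with $L$ an absolute constant. This is best possible apart from the value of $L$. In fact, vanishing at a proportion larger than $\frac23+\varepsilon$ of the primes in one short interval of polynomial height is enough. We also prove a polynomial bound in arbitrary level, which contains Linnik's theorem on the least prime in a progression.
\end{abstract}
\maketitle

\section{Introduction}

Craig, van Ittersum, and Ono \cite{CvIO} found that the primes are the solutions of certain equations in MacMahon's partition functions
\[
M_a(n):=\sum_{\substack{0<s_1<\dots<s_a\\ m_1s_1+\dots+m_as_a=n}}m_1\cdots m_a .
\]
For example, $n\geq2$ satisfies $(n^2-3n+2)M_1(n)=8M_2(n)$ exactly when it is prime. Such equations come from quasimodular forms $F=\sum_{n\geq0}c_F(n)q^n$ of mixed weight on $\SL_2(\Z)$ lying in the space
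\[
\widetilde\Omega:=\{F:\ c_F(p)=0\text{ for every prime }p\}.
\]
Write $\mathcal E$ for the span of the constants, the Eisenstein series, and their derivatives, and $\mathcal S$ for the span of the cusp forms and their derivatives. Kane, Krishnamoorthy, and Lau \cite{KKL} settled a conjecture from \cite{CvIO} by proving that $\widetilde\Omega\subseteq\mathcal E$. Van Ittersum, Mauth, Ono, and Singh \cite{vIMOS} gave an $\ell$-adic proof, and the theorem was extended to higher level in \cite{KKL2} and by Kwon and Lee \cite{KL}. Kwon and Lee also showed that if $F\notin\widetilde\Omega$, then $c_F(p)\neq0$ for a positive density of primes.

These arguments fix $F$ and let $p\to\infty$, and they do not bound the primes that have to be examined. A finite check is given in \cite[Theorem 1.3]{KKL}, but it applies only to forms already known to be Eisenstein. Our main theorem reaches the conclusion of \cite{KKL} from a part of the primes in one short interval, whose height is polynomial in the weight. Throughout, $k\geq2$ is an integer.

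\begin{thm}\label{thm:main}
For every $\varepsilon>0$ there is an effectively computable $L=L(\varepsilon)$ with the following property. Let $F$ be a quasimodular form on $\SL_2(\Z)$ of mixed weight at most $k$, and suppose that
\[
x\geq k^L,\qquad x^{1-1/L}\leq h\leq x .
\]
\begin{enumerate}
\item If the proportion of primes $p\in(x,x+h]$ with $c_F(p)=0$ exceeds $\frac23+\varepsilon$, then $F\in\mathcal E\cap\widetilde\Omega$.
\item If $F\in\mathcal S$ is non-zero and has real coefficients, then each of the inequalities $c_F(p)>0$ and $c_F(p)<0$ holds for a proportion at least $\frac16-\varepsilon$ of the primes $p\in(x,x+h]$.
\end{enumerate}
\end{thm}

Nothing here depends on the size of the coefficients of $F$ or on the number of eigenforms occurring in it. Part (2) is a uniform version of the sign change lemma \cite[Lemma 3.1]{KKL}. Part (1) gives an analogue of the Sturm bound for prime indices. Let $B(k)$ be the least positive integer such that every $F$ of mixed weight at most $k$ with $c_F(p)=0$ for all $p\leq B(k)$ lies in $\mathcal E\cap\widetilde\Omega$.

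\begin{cor}\label{cor:sturm}
There is an absolute, effectively computable $L$ such that $B(k)\leq k^L$. On the other hand, $B(k)\geq(\frac1{96}+o(1))k^3\log k$ as $k\to\infty$.
\end{cor}

A polynomial bound holds in every level. Put $D:=q\frac{d}{dq}$, let $\mathcal E(N)$ be the analogue of $\mathcal E$ for $\Gamma_1(N)$, and let $\mathcal O(N)$ be spanned by the forms $D^j(f(d\tau))$, where $1<d\mid N$ and $f$ is a newform of level dividing $N/d$. The coefficients of forms in $\mathcal O(N)$ vanish trivially at the primes $p\nmid N$.

\begin{thm}\label{thm:level}
There is an absolute, effectively computable $L$ with the following property. Let $F$ be a quasimodular form on $\Gamma_1(N)$ of mixed integral weight at most $k$, and let $x\geq(kN)^L$. If $c_F(p)=0$ for all primes $p\in(x,x+x^{1-1/L}]$, then $F\in\mathcal E(N)+\mathcal O(N)$ and $c_F(p)=0$ for all primes $p\nmid N$.
\end{thm}

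\begin{rem}
Components of weight one and components with complex multiplication are allowed. Since $\sum_{n\equiv a\ (M)}c_F(n)q^n$ has level $NM^2$, the theorem applies equally to the primes in a progression. For $F=G_4$ and $(a,M)=1$ it produces a prime $p\equiv a\pmod M$ with $p\ll M^{O(1)}$, which is Linnik's theorem.
\end{rem}

If uniformity in $F$ is given up, then $\frac23$ can be lowered to $0$ in long intervals. Kwon and Lee \cite{KL} obtained a logarithmic saving, assuming among other things that no two of the eigenforms in $F$ are Galois conjugate. As a complement to the results above, we record what Serre's method \cite{Serre} gives in level one without that assumption.

\begin{thm}\label{thm:fixed}
Let $F$ be a quasimodular form on $\SL_2(\Z)$ whose cuspidal part involves exactly $r\geq1$ eigenforms. Then
\[
\#\{p\leq x: c_F(p)=0\}\ll_F x(\log x)^{-1-\frac1{3r+2}} .
\]
If $\frac12\leq\theta<1$ and no Dedekind zeta function vanishes in $\re s>\theta$, then this number is $\ll_{F,\theta}x^{1-\frac{1-\theta}{3r+2}}$.
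\end{thm}

Zero-free half-planes over arbitrary number fields have been announced by Liu \cite{Liu}, following \cite{OpenAI}. We keep the half-plane as a hypothesis, and only the last assertion of Theorem \ref{thm:fixed} uses it.

\begin{rem}
It is natural to expect that $B(k)=k^{3+o(1)}$, and that Theorem \ref{thm:main} (1) holds with $\varepsilon$ in place of $\frac23+\varepsilon$. We prove neither statement. Our value of $L$ is very large, and $\frac23$ is the limit of what four moments can give (see the end of Section \ref{sec:main}).
\end{rem}

Like the proof in \cite{KKL}, ours starts from the mean square of $c_F(p)$. However, $F$ may involve about $k^2$ eigenforms, while at height $k^L$ the prime number theorem for a single pair of them saves only a constant factor. The cross terms therefore cannot be estimated one at a time. We regard them instead as a matrix and bound each row as a whole, using Gallagher's method \cite{Gal} and the log-free zero density estimate of Brumley, Thorner, and Zaman \cite{BTZ}. This controls the operator norm, and so treats all linear combinations at once. The polynomial factors that come from derivatives and mixed weights are made almost constant by subdividing the interval.

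Section \ref{sec:prelims} collects the results that we quote. Section \ref{sec:orth} contains the matrix estimate, and Section \ref{sec:main} deduces Theorem \ref{thm:main} and Corollary \ref{cor:sturm} from it. Theorems \ref{thm:level} and \ref{thm:fixed} are proved in Sections \ref{sec:level} and \ref{sec:fixed}.

\section{Preliminaries}\label{sec:prelims}

In Sections \ref{sec:prelims}--\ref{sec:level}, all implied constants are absolute and effective.

\subsection{Coefficients at primes}
Let $\mathcal F=\mathcal F(k,N)$ consist of the primitive Dirichlet characters of conductor dividing $N$, including the trivial character $\one$, and the normalized newforms $f$ of weight $k_f\leq k$, level dividing $N$, and any nebentypus. Put $\lambda_\chi(p):=\chi(p)$ and $\lambda_f(p):=c_f(p)p^{-(k_f-1)/2}$. By Deligne and Deligne--Serre, $|\lambda_\pi(p)|\leq2$ for $\pi\in\mathcal F$.

A quasimodular form is a sum of derivatives of modular forms and of $G_2$ \cite[\S5.3]{Zag}. Hence any $F$ as in Theorem \ref{thm:level} can be written as
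\[
F=F_E+F_O+\sum_{f}P_f(D)f,
\]
where $F_E\in\mathcal E(N)$ and $F_O\in\mathcal O(N)$ have weight at most $k$, the sum is over the newforms in $\mathcal F$, and the $P_f$ are polynomials with $k_f+2\deg P_f\leq k$. For $p\nmid N$ we have $c_{F_O}(p)=0$, while $c_{F_E}(p)$ is a fixed linear combination of the $\chi(p)p^j$ with $\chi\in\mathcal F$ and $0\leq j<k$. Therefore
\begin{equation}\label{eq:R}
c_F(p)=\sum_{\pi\in\mathcal F}R_\pi(\sqrt p)\lambda_\pi(p)\qquad(p\nmid N),
\end{equation}
where $R_\pi\in\C[u]$ has degree at most $2k$ and $R_f(u)=u^{k_f-1}P_f(u^2)$. If every $R_\pi$ is zero, then the conclusion of Theorem \ref{thm:level} holds. For $N=1$ this conclusion says that $F\in\mathcal E\cap\widetilde\Omega$.

\subsection{Automorphic representations}
Let $\mathcal A(Q)$ be the set of unitary cuspidal representations of $\GL_m(\mathbb A_\Q)$, $m\leq9$, which have central character of finite order, are tempered at every place, and have analytic conductor at most $Q$. We write $\lambda_\pi(p)$ for the sum of the Satake parameters at $p$, and we identify the members of $\mathcal F$ with their representations. For $\pi,\pi'\in\mathcal A(Q)$, the Rankin--Selberg $L$-function $L(s,\pi\times\widetilde\pi')$ has analytic conductor $Q^{O(1)}$ and local roots of modulus at most $1$. It is entire apart from a simple pole at $s=1$ when $\pi=\pi'$ (see \cite[Chapter 5]{IK}).

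Let $f\neq g$ be eigenforms of level one. Newton and Thorne \cite{NT} proved that each $\Sym^mf$ is cuspidal, and the joint Sato--Tate law \cite[\S2]{Tho} shows that $\Sym^mf\not\cong\Sym^mg$ for $m\geq1$. Ramakrishnan \cite[Theorem M]{Ram} proved that the tensor product $f\boxtimes g$ is a cuspidal representation of $\GL_4$. These representations are self-dual, tempered, and unramified at all primes, and
\begin{equation}\label{eq:hecke}
\lambda_f(p)^2=1+\lambda_{\Sym^2f}(p),\qquad \lambda_f(p)\lambda_g(p)=\lambda_{f\boxtimes g}(p).
\end{equation}
The exterior squares of the Satake parameters of $f\boxtimes g$ are the Satake parameters of $\Sym^2f\boxplus\Sym^2g$. By strong multiplicity one for isobaric sums, $f\boxtimes g$ thus determines the unordered pair $\{f,g\}$. So the members of
\[
\mathcal G:=\{\one\}\cup\{f\}\cup\{\Sym^2f\}\cup\{f\boxtimes g\}
\]
are distinct, where $f$ runs over the level one eigenforms of weight at most $k$ and $\{f,g\}$ over the unordered pairs of distinct such forms.

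From now on we assume that
\begin{equation}\label{eq:Q}
Q\geq(kN)^C,
\end{equation}
with $C$ a sufficiently large absolute constant. Then $Q$ is large, the numbers $2k$, $N^4$, $|\mathcal F|$, and $|\mathcal G|$ are at most $Q$, and $\mathcal A(Q)$ contains $\mathcal F$, $\mathcal G$, and the $\Sym^mf$ with $f\in\mathcal G$ an eigenform and $m\leq8$.

\subsection{Zeros of $L$-functions}
Put $T:=Q^{20}$. For $\pi'\in\mathcal A(Q)$, let $N_{\pi'}(\sigma)$ be the total number of zeros $\rho$ with $\re\rho\geq\sigma$ and $|\im\rho|\leq T$ of the functions $L(s,\pi\times\widetilde\pi')$, $\pi\in\mathcal A(Q)$. Zeros are always counted with multiplicity. The log-free zero density estimate in \cite[\S1]{BTZ}, whose hypothesis holds for tempered representations, gives an absolute constant $A$ such that
\begin{equation}\label{eq:density}
N_{\pi'}(\sigma)\ll Q^{A(1-\sigma)}\qquad(\tfrac12\leq\sigma\leq1).
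\end{equation}
Next, set
\[
\mathcal R(c):=\{s:\ \re s>1-c/\log Q,\ |\im s|\leq T\}.
\]
The following statements hold for an absolute and effective constant $0<c_0\leq\frac13$.
\begin{enumerate}[label=\rm(Z\arabic*)]
\item (Landau--Page, \cite[Chapter 14]{Dav}.) The $L$-functions of the primitive Dirichlet characters of conductor at most $Q$ have altogether at most one zero in $\mathcal R(c_0)$. If this zero $\beta_1$ exists, then it is real and simple, it belongs to a quadratic character $\chi_1$, and $1-\beta_1\gg Q^{-1}$.
\item If $\pi,\pi'$ are cuspidal of degree at most $2$, with central characters of finite order, then by \cite{Ram}
\[
L(s,\pi\times\widetilde\pi')=L^\flat(s)\prod_{\chi:\ \pi\cong\pi'\otimes\chi}L(s,\chi),
\]
where $L^\flat$ is a possibly empty product of cuspidal $L$-functions of degrees $2$, $3$, and $4$. If $\pi,\pi'\in\mathcal A(Q)$, then $L^\flat$ has no zero in $\mathcal R(c_0)$. This is the standard zero-free region, with exceptional zeros excluded by \cite{HR}, \cite{Banks}, and \cite[Theorem A]{RW}.
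\item (Brumley, \cite[Appendix]{Hum}.) If $\pi,\pi'\in\mathcal A(Q)$ are self-dual, then every zero of $L(s,\pi\times\pi')$ in $\mathcal R(c_0)$ is real.
\item (Thorner, \cite[\S1]{Tho}.) For level one eigenforms of weight at most $k$ and $0\leq m,n\leq8$, the functions $L(s,\Sym^mf)$ and $L(s,\Sym^mf\times\Sym^ng)$, $f\neq g$, have no zero in $\mathcal R(c_0)$.
\end{enumerate}

\section{Orthogonality of Hecke eigenvalues in short intervals}\label{sec:orth}

In this section we bound the rows of the correlation matrix of the $\lambda_\pi(p)$. Put $K_0:=\max(60,2A)$. An interval $I=(y,y+z]$ is called \emph{admissible} if
\[
Q^{K_0}\leq y\leq e^Q\qquad\text{and}\qquad Q^{-10}y\leq z\leq y .
\]
For such an interval we write
\[
\langle\phi\rangle_I:=\frac1z\sum_{p\in I}\phi(p)\log p,\qquad \vartheta_I(\rho):=\frac1z\int_It^{\rho-1}\,dt .
\]

\begin{lem}\label{lem:rows}
Let $I=(y,y+z]$ be admissible, $\pi'\in\mathcal A(Q)$, and $0<\kappa\leq\frac12$. For any $\mathcal H\subseteq\mathcal A(Q)$ with $|\mathcal H|\leq Q$ we have
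\[
\sum_{\pi\in\mathcal H}\Big|\langle\lambda_\pi\overline{\lambda_{\pi'}}\rangle_I-\delta_{\pi=\pi'}+\sum_\rho\vartheta_I(\rho)\Big|\ll y^{-\kappa/2}+Q^{-7},
\]
where $\rho$ runs over the zeros of $L(s,\pi\times\widetilde\pi')$ with $\re\rho>1-\kappa$ and $|\im\rho|\leq T$.
\end{lem}

\begin{proof}
The primes in $I$ exceed $Q$, so they are unramified. Apply the truncated explicit formula \cite[(5.53)]{IK} at both ends of $I$ and remove the higher prime powers. This gives
\[
\langle\lambda_\pi\overline{\lambda_{\pi'}}\rangle_I=\delta_{\pi=\pi'}-\sum_{|\im\rho|\leq T}\vartheta_I(\rho)+O\Big(\frac{y(\log y)^2}{zT}+\frac{y^{1/2}}z\Big),
\]
with $\rho$ running over the non-trivial zeros. The error is $O(Q^{-8})$. Since $|\vartheta_I(\rho)|\leq y^{\re\rho-1}$, the zeros with $\re\rho<\frac12$ contribute $O(y^{-1/2}T\log Q)=O(Q^{-8})$ as well. Summed over $\mathcal H$, these terms are $O(Q^{-7})$.

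It remains to treat the zeros with real part $\beta\in[\frac12,1-\kappa]$. We have
\[
y^{\beta-1}=y^{-1/2}+\log y\int_{1/2}^\beta y^{\sigma-1}\,d\sigma,
\]
and \eqref{eq:density} gives $N_{\pi'}(\sigma)\ll y^{(1-\sigma)/2}$ because $y\geq Q^{2A}$. Hence the total contribution of these zeros, over all $\pi\in\mathcal H$, is at most
\[
y^{-1/2}N_{\pi'}(\tfrac12)+\log y\int_{1/2}^{1-\kappa}y^{\sigma-1}N_{\pi'}(\sigma)\,d\sigma\ll y^{-1/4}+y^{-\kappa/2}\ll y^{-\kappa/2}.\qedhere
\]
\end{proof}

To apply this to $\mathcal G$, we have to exclude the real zeros left open by (Z3). Triple products are studied in greater generality by Zhao \cite{Zhao}. For our family the following direct argument is enough.

\begin{lem}\label{lem:nozero}
There is an absolute constant $0<c_1\leq c_0$ such that $L(s,\pi\times\pi')$ has no zero in $\mathcal R(c_1)$ for any $\pi,\pi'\in\mathcal G$.
\end{lem}

\begin{proof}
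If $\pi$ and $\pi'$ together involve at most two eigenforms, then the Clebsch--Gordan rule factors $L(s,\pi\times\pi')$ into functions covered by (Z4). Moreover,
\[
L(s,(f_1\boxtimes f_2)\times(f_1\boxtimes f_3))=L(s,f_2\times f_3)\,L(s,\Sym^2f_1\times(f_2\boxtimes f_3)).
\]
It therefore suffices to treat the following two cases, in which the $f_i$ are distinct:
\begin{enumerate}[label=(\alph*)]
\item $\pi\in\{f_1,\Sym^2f_1\}$ and $\pi'=f_2\boxtimes f_3$;
\item $\pi=f_1\boxtimes f_2$ and $\pi'=f_3\boxtimes f_4$.
\end{enumerate}

Let $0<\eta<c_0$ be a small absolute constant, and choose $K\geq K_0$ with $e^{-c_0K/2}\leq\eta$. Take $I=(Q^K,2Q^K]$. If $C$ in \eqref{eq:Q} is large enough, then $I$ is admissible and $Q^{-7}\leq\eta$. We use Lemma \ref{lem:rows} with $\kappa=c_0/\log Q$, so that its error term is $O(\eta)$. By (Z4), for $f\neq g$ and $0\leq m,n\leq8$,
\[
\langle\lambda_{\Sym^mf}\lambda_{\Sym^ng}\rangle_I=\delta_{m=n=0}+O(\eta).
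\]
Expanding powers in Chebyshev polynomials, we obtain
\begin{equation}\label{eq:ST}
\langle\lambda_f^m\lambda_g^n\rangle_I=\mu_m\mu_n+O(\eta)\qquad(0\leq m,n\leq8),
\end{equation}
where the Sato--Tate moments $\mu_m$ are $1,1,2,5,14$ for $m=0,2,4,6,8$ and vanish for odd $m$. In particular, $\langle\lambda_\pi^2\rangle_I$ and $\langle\lambda_{\pi'}^2\rangle_I$ are $1+O(\eta)$.

Set $c_1:=\eta/K$, and suppose that $L(s,\pi\times\pi')$ has a zero $\beta\in\mathcal R(c_1)$. By (Z3), each of its zeros $\rho\in\mathcal R(c_0)$ is real, and so has $\vartheta_I(\rho)>0$. Also $\vartheta_I(\beta)\geq(2Q^K)^{\beta-1}\geq1-2\eta$. Lemma \ref{lem:rows} gives $\langle\lambda_\pi\lambda_{\pi'}\rangle_I\leq-1+O(\eta)$, whence
\begin{equation}\label{eq:close}
\langle(\lambda_\pi+\lambda_{\pi'})^2\rangle_I\ll\eta .
\end{equation}

In case (a), \eqref{eq:close}, Deligne's bound, and the Cauchy--Schwarz inequality show that $\langle\lambda_\pi^4-\lambda_{\pi'}^4\rangle_I\ll\eta^{1/2}$. By \eqref{eq:ST}, however, $\langle\lambda_\pi^4\rangle_I$ is $2+O(\eta)$ or $3+O(\eta)$, while $\langle\lambda_{\pi'}^4\rangle_I=4+O(\eta)$. This is impossible for small $\eta$.

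In case (b), write $a,b,c,d$ for $\lambda_{f_1},\dots,\lambda_{f_4}$. The three ways of pairing the $f_i$ give the same Euler product. So \eqref{eq:close} shows that each of $ab+cd$, $ac+bd$, and $ad+bc$ has mean square $O(\eta)$. The same then holds for
\[
ab(a^2-b^2)=(a^2-b^2)(ab+cd)-ad(ac+bd)+bd(ad+bc).
\]
But by \eqref{eq:ST} the left-hand side has mean square $2\mu_6\mu_2-2\mu_4^2+O(\eta)=2+O(\eta)$. This is again impossible for small $\eta$.
\end{proof}

For a vector $v=(v_\pi)$, let $\|v\|$ be its Euclidean norm and put $X_v(p):=\sum_\pi v_\pi\lambda_\pi(p)$. We recall Schur's test: the operator norm of a Hermitian matrix is at most the largest sum of the absolute values of the entries in a row.

\begin{lem}\label{lem:gram}
If $K\geq K_0$ and $I=(y,y+z]$ is admissible with $y\geq Q^K$, then for all $v,w\in\R^{\mathcal G}$ we have
\[
\langle X_vX_w\rangle_I=v\cdot w+O\big((e^{-c_1K/2}+Q^{-7})\|v\|\|w\|\big).
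\]
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:rows} with $\mathcal H=\mathcal G$ and $\kappa=c_1/\log Q$. The sums over zeros are empty by Lemma \ref{lem:nozero}. Thus the symmetric matrix $(\langle\lambda_\pi\lambda_{\pi'}\rangle_I-\delta_{\pi=\pi'})_{\pi,\pi'\in\mathcal G}$ has absolute row sums $O(e^{-c_1K/2}+Q^{-7})$, and Schur's test gives the claim.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

We first replace the polynomials in \eqref{eq:R} by constants. This step works in any level.

\begin{lem}\label{lem:freeze}
Suppose that the $R_\pi$ in \eqref{eq:R} are not all zero, that $Q^{K_0}\leq x\leq\frac12e^Q$, and that $x/Q\leq h\leq x$. Then $(x,x+h]$ can be partitioned into admissible intervals, each called good or bad, so that the bad ones have total length $O(h/Q)$ and the following holds. For each good $I$ there are $r_I>0$ and a unit vector $w\in\C^{\mathcal F}$ with
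\begin{equation}\label{eq:freeze}
c_F(p)/r_I=X_w(p)+O(Q^{-3})\qquad(p\in I).
\end{equation}
Moreover, $w$ is real if all the $R_\pi$ are real, and $w_\pi=0$ whenever $R_\pi=0$.
\end{lem}

\begin{proof}
Put $J:=\lceil Q^8\rceil$, $d:=(\sqrt{x+h}-\sqrt x)/J$, and $u_j:=\sqrt x+jd$. The intervals $I_j:=(u_j^2,u_{j+1}^2]$, $0\leq j<J$, have lengths between $h/(2J)$ and $2h/J$, so they are admissible. Call $I_j$ bad if $u_j$ lies within $Q^5d$ of a complex root of some non-zero $R_\pi$. There are at most $Q^2$ such roots, and hence at most $3Q^7$ bad intervals. Their total length is at most $6h/Q$.

Let $I_j$ be good and $u_j\leq u\leq u_{j+1}$. If $R_\pi\neq0$, then a product over its at most $Q$ roots $\xi$ gives
\[
\frac{R_\pi(u)}{R_\pi(u_j)}=\prod_\xi\Big(1+\frac{u-u_j}{u_j-\xi}\Big)=1+O(Q^{-4}).
\]
Let $r_{I_j}$ be the norm of the non-zero vector $(R_\pi(u_j))_{\pi\in\mathcal F}$, and put $w_\pi:=R_\pi(u_j)/r_{I_j}$. Since $\sum_\pi|w_\pi\lambda_\pi(p)|\leq2Q$, equation \eqref{eq:freeze} follows from \eqref{eq:R}.
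\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Here $N=1$, so $\mathcal F\subseteq\mathcal G$ and all the $\lambda_\pi(p)$ are real. For (1), suppose that $F\notin\mathcal E\cap\widetilde\Omega$, so that some $R_\pi$ is non-zero. The forms $1$, $D^jG_m$, and $D^jf$ have real coefficients. After replacing the coordinates of $F$ with respect to them by their real or imaginary parts, we may assume that the $R_\pi$ are real and not all zero. This can only enlarge the set of $p$ with $c_F(p)=0$. In (2) the $R_\pi$ are likewise real and not all zero, and in addition $R_\one=0$.

Let $\eta>0$ be small in terms of $\varepsilon$. Choose $K\geq K_0$ with $e^{-c_1K/2}\leq\eta$, and put $Q:=x^{1/K}\geq k^{L/K}$. If $L$ is large enough in terms of $K$ and $\eta$, then \eqref{eq:Q} holds, $\log Q\geq1/\eta$, $2x\leq e^Q$, and $h\geq x/Q$. We may therefore use the partition from Lemma \ref{lem:freeze}. On each of its intervals $I$, Lemma \ref{lem:gram} holds with error $O(\eta\|v\|\|w\|)$. In particular, $\langle1\rangle_I=1+O(\eta)$. It follows that $\sum_{x<p\leq x+h}\log p=(1+O(\eta))h$ and that the bad intervals contribute $O(\eta h)$ to this sum. Also $\log p=(1+O(\eta))\log x$ throughout. Hence it suffices to prove, for each good $I$, that
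\begin{equation}\label{eq:goal}
\langle\delta_{c_F(p)=0}\rangle_I\leq\tfrac23+O(\eta)\quad\text{in (1)},\qquad
\langle\delta_{c_F(p)>0}\rangle_I\geq\tfrac16-O(\eta)\quad\text{in (2)}.
\end{equation}
Negative coefficients are then handled by passing to $-F$.

Fix a good $I$ and write $X:=X_w$, with $w$ as in \eqref{eq:freeze}. By \eqref{eq:hecke} we have $X^2=X_b$, where $b\in\R^{\mathcal G}$ is given by
\[
b_\one=\|w\|^2=1,\qquad b_f=2w_\one w_f,\qquad b_{\Sym^2f}=w_f^2,\qquad b_{f\boxtimes g}=2w_fw_g .
\]
Summing over ordered pairs $\pi\neq\pi'$ in $\mathcal F$, we find that
\[
\|b\|^2=1+\sum_fw_f^4+2\sum_{\pi\neq\pi'}w_\pi^2w_{\pi'}^2\leq1+2\|w\|^4=3 .
\]
Lemma \ref{lem:gram} now gives
\begin{equation}\label{eq:moments}
\langle X^2\rangle_I=1+O(\eta),\qquad\langle X^4\rangle_I\leq3+O(\eta).
\end{equation}
If $c_F(p)=0$, then $X(p)\ll Q^{-3}$ by \eqref{eq:freeze}. Consequently
\[
\langle\delta_{c_F(p)=0}\rangle_I\leq\big\langle(1-\tfrac13X^2)^2\big\rangle_I+O(\eta)\leq1-\tfrac23+\tfrac13+O(\eta),
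\]
which is the first claim in \eqref{eq:goal}.

In (2) we have $w_\one=0$, and hence $w\cdot b=0$. So Lemma \ref{lem:gram} also shows that $\langle X\rangle_I$ and $\langle X^3\rangle_I$ are $O(\eta)$. Consider the polynomial
\[
P(t):=\tfrac14(3t+4t^2-t^3-2t^4)=\tfrac14t(t+1)^2(3-2t)=1-\tfrac14(t-1)^2(2t^2+5t+4).
\]
The last two expressions show that $P(t)\leq0$ for $t\leq0$ and that $P(t)\leq1$ for all real $t$. If $c_F(p)\leq0$, then $X(p)\leq O(Q^{-3})$, and so $P(X(p)/\sqrt3)\leq O(Q^{-3})$. Using \eqref{eq:moments}, we conclude that
\[
\langle\delta_{c_F(p)>0}\rangle_I\geq\langle P(X/\sqrt3)\rangle_I-O(\eta)\geq\tfrac14\big(\tfrac43-\tfrac23\big)-O(\eta).
\]
This is the second claim in \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sturm}]
Take $\varepsilon=\frac1{10}$ and $h=x=k^{L(\varepsilon)}$ in Theorem \ref{thm:main} (1). This gives $B(k)\leq2k^{L(\varepsilon)}\leq k^{L(\varepsilon)+1}$. For the lower bound, the forms in $\mathcal S$ of weight at most $k$ make up a space of dimension
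\[
d_k=\sum_{m\leq k}\Big(\Big\lfloor\frac{k-m}2\Big\rfloor+1\Big)\dim S_m(\SL_2(\Z))\sim\frac{k^3}{288}.
\]
Some non-zero member of this space has vanishing coefficients at the first $d_k-1$ primes, and it is not in $\mathcal E$. So $B(k)$ is at least the $d_k$-th prime, which is $(\frac1{96}+o(1))k^3\log k$.
\end{proof}

\begin{rem}
The last steps in the proof of Theorem \ref{thm:main} are instances of the Chebyshev--Markov--Stieltjes inequalities. The measure with mass $\frac23$ at $0$ and mass $\frac16$ at each of $\pm\sqrt3$ has first four moments $0,1,0,3$. Hence neither constant can be improved using only these moments.
\end{rem}

\section{Finite checks in higher level}\label{sec:level}

In level $N$ we allow for the zero $\beta_1$ from (Z1), which can make the correlation matrix nearly singular. For $\pi,\pi'\in\mathcal F$, the conductor of $L(s,\pi\times\widetilde\pi')$ divides $N^4$ by \cite{BH}. So the characters in (Z2) have conductor at most $Q$. By (Z1) and (Z2), the only possible zero of $L(s,\pi\times\widetilde\pi')$ in $\mathcal R(c_0)$ is a simple zero at $\beta_1$, and it occurs exactly when $\pi\cong\pi'\otimes\chi_1$.

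Put $\nu:=(1-\beta_1)\log Q$ if $\beta_1$ exists, and $\nu:=c_0$ otherwise. In both cases $Q^{-1}\ll\nu\leq\frac13$. We need a form of the Deuring--Heilbronn phenomenon (compare \cite[\S1]{BTZ}), which we prove by the method of Lagarias, Montgomery, and Odlyzko. Their power sum inequality \cite[Theorem 4.2]{LMO} states that if $\sum|z_n|<\infty$ and $|z_1|=\max|z_n|>0$, then
\begin{equation}\label{eq:power}
\re\sum_nz_n^j\geq\tfrac18|z_1|^j\qquad\text{for some integer }1\leq j\leq24\sum_n|z_n/z_1| .
\end{equation}

\begin{lem}\label{lem:repulsion}
There is an absolute constant $c_2>0$ such that $\kappa:=c_2\log(1/\nu)/\log Q$ is at most $\frac12$ and the following holds. For $\pi,\pi'\in\mathcal F$, every zero $\beta+i\gamma\notin\mathcal R(c_0)$ of $L(s,\pi\times\widetilde\pi')$ with $|\gamma|\leq T$ satisfies $\beta\leq1-\kappa$.
\end{lem}

\begin{proof}
Since $\log(1/\nu)\ll\log Q$, we have $\kappa\leq\frac12$ for small $c_2$. We may thus assume that $\beta\geq\frac12$. By hypothesis,
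\begin{equation}\label{eq:trivial}
(1-\beta)\log Q\geq c_0,
\end{equation}
so we may also assume that $\beta_1$ exists. Note that then $\beta<\beta_1$. Let $q_1$ be the conductor of $\chi_1$, and let $Z(s)$ be the product
\[
\zeta(s)^4L(s,\chi_1)^4\,L(s+i\gamma,\pi\times\widetilde\pi')\,L(s+i\gamma,(\pi\otimes\chi_1)\times\widetilde\pi')
\]
with the Euler factors at $p\mid Nq_1$ removed. Then
\[
-\frac{Z'}Z(s)=\sum_{(n,Nq_1)=1}(1+\chi_1(n))(4+a(n))\frac{\Lambda(n)}{n^s}
\]
with $|a(n)|\leq4$, so these coefficients have non-negative real part. Differentiating the partial fraction expansion of $Z'/Z$ a total of $2j-1$ times at $s=2$, we obtain
\[
\re\sum_{\omega\text{ zero}}(2-\omega)^{-2j}\leq\re\sum_{\omega\text{ pole}}(2-\omega)^{-2j}\qquad(j\geq1).
\]
Here zeros and poles are listed factor by factor, including the trivial zeros and those created by removing Euler factors.

There are four poles at $1$. There is one at $1-i\gamma$ if $\pi=\pi'$, and one at $1-i\gamma$ if $\pi\otimes\chi_1\cong\pi'$. By (Z2), when one of the two Rankin--Selberg factors has a pole, the other is divisible by $L(s+i\gamma,\chi_1)$. Each pole $\omega$ can therefore be matched with its own zero at $\omega-(1-\beta_1)$. The two corresponding terms above differ by at most $2j(1-\beta_1)$. Writing $z_\omega:=(2-\omega)^{-2}$ for the unmatched zeros, we get
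\[
\re\sum_\omega z_\omega^j\leq12j(1-\beta_1).
\]
The zero $\omega=\beta$ is unmatched, so $\max|z_\omega|\geq(2-\beta)^{-2}\geq e^{-2(1-\beta)}\geq e^{-1}$. The standard count of zeros in unit strips \cite[Proposition 5.7]{IK} gives $\sum|z_\omega|\ll\log Q$, where the trivial zeros contribute $O(1)$ and the removed Euler factors contribute $O(\log Nq_1)$. By \eqref{eq:power}, for some $j\ll\log Q$ we have
\[
e^{-2j(1-\beta)}\leq96j(1-\beta_1)\ll\nu .
\]
Hence $\log(1/\nu)\ll1+(1-\beta)\log Q$. By \eqref{eq:trivial} the right-hand side is $O((1-\beta)\log Q)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:level}]
Suppose that some $R_\pi$ in \eqref{eq:R} is non-zero. Let $K\geq K_0$ be a large absolute constant, and put $Q:=x^{1/K}$ and $h:=x^{1-1/L}$. If $L$ is large enough in terms of $K$, then \eqref{eq:Q} and the hypotheses of Lemma \ref{lem:freeze} hold, and the partition contains a good interval $I=(y,y+z]$. Since $c_F(p)=0$ for $p\in I$, the corresponding unit vector $w$ satisfies
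\begin{equation}\label{eq:small}
\langle|X_w|^2\rangle_I\ll Q^{-6}\langle1\rangle_I\ll Q^{-6}\log y\leq Q^{-5}.
\end{equation}

Now apply Lemma \ref{lem:rows} with $\mathcal H=\mathcal F$ and with $\kappa$ from Lemma \ref{lem:repulsion}. The only zero which can appear in the inner sums is $\beta_1$, and $y^{-\kappa/2}\leq\nu^{c_2K/2}$. Therefore
\[
\big(\langle\lambda_\pi\overline{\lambda_{\pi'}}\rangle_I\big)_{\pi,\pi'\in\mathcal F}=\mathrm{Id}-\vartheta U+E,
\]
where $E$ is Hermitian with absolute row sums $O(\nu^{c_2K/2}+Q^{-7})$. Here $\vartheta=\vartheta_I(\beta_1)$ and $U=(\delta_{\pi\cong\pi'\otimes\chi_1})$ if $\beta_1$ exists and exceeds $1-\kappa$, and both are zero otherwise.

The matrix $U$ is symmetric, with at most one non-zero entry in each row, so its operator norm is at most $1$. If $\vartheta\neq0$, then $0<\vartheta\leq Q^{\beta_1-1}=e^{-\nu}$. Thus $1-\vartheta\geq\nu/2$ in every case. Since $Q^{-1}\ll\nu\leq\frac13$, Schur's test shows that $E$ has operator norm at most $\nu/4$ once $K$ and $Q$ are large. It follows that
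\[
\langle|X_w|^2\rangle_I\geq\frac\nu2-\frac\nu4\gg Q^{-1}.
\]
This contradicts \eqref{eq:small} when $L$, and hence $Q$, is large. So all the $R_\pi$ vanish, which proves the theorem.
\end{proof}

\section{Vanishing coefficients of a fixed form}\label{sec:fixed}

Here we follow \cite{Serre}, using the large image theorem that also underlies \cite{vIMOS}. Implied constants may now depend on $F$ and $\theta$.

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Let $f_1,\dots,f_r$ be the eigenforms occurring in $F$, with weights $k_1,\dots,k_r$, and let $E$ be a number field containing their coefficients. The condition $c_F(p)=0$ has the shape
\[
P_0(p)+\sum_{i=1}^rP_i(p)c_{f_i}(p)=0,
\]
with $P_i\in\C[t]$ and $P_1\neq0$. Apply an $E$-linear map $\C\to E$ which does not kill the leading coefficient of $P_1$, and clear denominators. We may then assume that $P_i\in\mathcal O_E[t]$, at the cost of enlarging the set of solutions $p$.

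Let $\ell$ be a large prime which splits completely in $E$, and reduce modulo a prime above $\ell$. The cyclotomic character and the residual representations of the $f_i$ cut out a field unramified outside $\ell$, with Galois group
\[
G=\{(t,g_1,\dots,g_r)\in\F_\ell^\times\times\GL_2(\F_\ell)^r:\ \det g_i=t^{k_i-1}\}.
\]
For $r\leq2$ this is Ribet's theorem \cite[\S\S5--6]{Rib} (see also \cite[\S3]{Loe}). The general case follows by considering the commutator subgroup of the image, since a subgroup of a product of finite perfect groups which surjects onto every pair of factors is the whole product. We have $|G|\leq\ell^{3r+1}$, and the discriminant $d_\ell$ of the field satisfies $\log|d_\ell|\ll|G|\log\ell$ by \cite[Proposition 6]{Serre}.

If $p\neq\ell$ and $c_F(p)=0$, then the Frobenius class of $p$ lies in the set $\mathcal C\subseteq G$ defined by $P_0(t)+\sum_iP_i(t)\operatorname{tr}g_i=0$. At most $\deg P_1$ values of $t$ have $P_1(t)=0$. For every other $t$, the equation determines $\operatorname{tr}g_1$ from $g_2,\dots,g_r$, which leaves at most $\ell^2+\ell$ of the $\ell^3-\ell$ choices of $g_1$. Hence $|\mathcal C|/|G|\ll1/\ell$.

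Every large dyadic interval contains a prime which splits completely in $E$. First take $\ell\asymp(\log x)^{1/(3r+2)}$. By \cite[Theorem 1.4]{LMO}, the number of $p\leq x$ with Frobenius in $\mathcal C$ is $O(\frac{|\mathcal C|}{|G|}\frac x{\log x})$ as soon as $\log x$ exceeds a constant times $\log|d_\ell|\,(\log\log|d_\ell|)^2$. This holds for large $x$, and the first bound follows.

Under the hypothesis on zeros, take instead $\ell\asymp x^{(1-\theta)/(3r+2)}$. The explicit formula \cite[Theorem 7.1]{LO}, truncated at height $x$ and summed over the classes in $\mathcal C$, gives
\[
\sum_{\substack{p\leq x\\ \mathrm{Frob}_p\subseteq\mathcal C}}\log p\ll\frac{|\mathcal C|}{|G|}x+\big(|\mathcal C|x^\theta+|G|^2\big)(\log x)^2 .
\]
Both $|\mathcal C|x^\theta$ and $|G|^2$ are $O(x/\ell^2)$, so the right-hand side is $O(x/\ell)$. This gives the second bound.
\end{proof}

\begin{thebibliography}{99}
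\bibitem{Banks} W. Banks, \emph{Twisted symmetric-square $L$-functions and the nonexistence of Siegel zeros on $\GL(3)$}, Duke Math. J. \textbf{87} (1997).
\bibitem{BTZ} F. Brumley, J. Thorner, and A. Zaman, \emph{Zeros of Rankin--Selberg $L$-functions at the edge of the critical strip}, J. Eur. Math. Soc. \textbf{24} (2022); arXiv:1804.06402.
\bibitem{BH} C. Bushnell and G. Henniart, \emph{An upper bound on conductors for pairs}, J. Number Theory \textbf{65} (1997).
\bibitem{CvIO} W. Craig, J.-W. van Ittersum, and K. Ono, \emph{Integer partitions detect the primes}, Proc. Natl. Acad. Sci. USA \textbf{121} (2024).
\bibitem{Dav} H. Davenport, \emph{Multiplicative number theory}, 3rd ed., Springer, 2000.
\bibitem{Gal} P. X. Gallagher, \emph{A large sieve density estimate near $\sigma=1$}, Invent. Math. \textbf{11} (1970).
\bibitem{HR} J. Hoffstein and D. Ramakrishnan, \emph{Siegel zeros and cusp forms}, Int. Math. Res. Not. (1995).
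\bibitem{Hum} P. Humphries, \emph{Standard zero-free regions for Rankin--Selberg $L$-functions via sieve theory}, with an appendix by F. Brumley, Math. Z. \textbf{292} (2019).
\bibitem{vIMOS} J.-W. van Ittersum, L. Mauth, K. Ono, and A. Singh, \emph{Quasimodular forms that detect primes are Eisenstein}, arXiv:2507.20432.
\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc., 2004.
\bibitem{KKL} B. Kane, K. Krishnamoorthy, and Y.-K. Lau, \emph{On a conjecture about prime-detecting quasimodular forms}, arXiv:2507.00147.
\bibitem{KKL2} B. Kane, K. Krishnamoorthy, and Y.-K. Lau, \emph{Prime detecting quasi-modular forms in higher level}, arXiv:2511.04030.
\bibitem{KL} Y.-W. Kwon and Y. Lee, \emph{On the structure of prime-detecting quasimodular forms in higher levels}, arXiv:2601.21267.
\bibitem{LMO} J. Lagarias, H. Montgomery, and A. Odlyzko, \emph{A bound for the least prime ideal in the Chebotarev density theorem}, Invent. Math. \textbf{54} (1979).
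\bibitem{LO} J. Lagarias and A. Odlyzko, \emph{Effective versions of the Chebotarev density theorem}, in: Algebraic number fields, Academic Press, 1977.
\bibitem{Liu} B. Liu, \emph{Zero-free half-planes for Hecke $L$-functions over number fields and Quasi-Riemann Hypothesis}, arXiv:2610.26835.
\bibitem{Loe} D. Loeffler, \emph{Images of adelic Galois representations for modular forms}, Glasg. Math. J. \textbf{59} (2017).
\bibitem{NT} J. Newton and J. Thorne, \emph{Symmetric power functoriality for holomorphic modular forms}, Publ. Math. IH\'ES \textbf{134} (2021).
\bibitem{OpenAI} OpenAI, \emph{The Quasi-Riemann Hypothesis: a zero-free half-plane $\Re s>7/8$}, preprint, 2026, \url{github.com/openai/math}.
\bibitem{Ram} D. Ramakrishnan, \emph{Modularity of the Rankin--Selberg $L$-series, and multiplicity one for $\SL(2)$}, Ann. of Math. \textbf{152} (2000).
\bibitem{RW} D. Ramakrishnan and S. Wang, \emph{On the exceptional zeros of Rankin--Selberg $L$-functions}, Compositio Math. \textbf{135} (2003).
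\bibitem{Rib} K. Ribet, \emph{On $\ell$-adic representations attached to modular forms}, Invent. Math. \textbf{28} (1975).
\bibitem{Serre} J.-P. Serre, \emph{Quelques applications du th\'eor\`eme de densit\'e de Chebotarev}, Publ. Math. IH\'ES \textbf{54} (1981).
\bibitem{Tho} J. Thorner, \emph{Exceptional zeros of Rankin--Selberg $L$-functions and joint Sato--Tate distributions}, arXiv:2404.06482.
\bibitem{Zag} D. Zagier, \emph{Elliptic modular forms and their applications}, in: The 1-2-3 of modular forms, Springer, 2008.
\bibitem{Zhao} S. Zhao, \emph{Landau--Siegel zeros of triple product $L$-functions}, arXiv:2508.06423.
\end{thebibliography}
\end{document}
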